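\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The density gap on large triangular tori]{The density gap for jammed disc packings\\ on large triangular tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study packings of $n$ equal discs in the triangular flat torus. We prove that, for all large $n$, a collectively jammed or locally densest packing of density at least $\frac{n}{n+1}\frac{\pi}{\sqrt{12}}$ is a triangular packing with at most one disc removed. This settles the two conjectures of Connelly and Dickinson, with their equality cases, for all but finitely many $n$.

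The proof rounds the edges of the Delaunay graph to a randomly rotated lattice and shows that the resulting dislocations can be removed without stretching any contact. A continuum limit then shows that a slightly dilated crystal carries no equilibrium stress.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
The densest packing of equal discs in the plane is the triangular one, of density $\delta_\Delta=\pi/\sqrt{12}$. A triangular torus is the quotient of the plane by an equilateral lattice. It carries a triangular packing of $n$ discs exactly when $n$ is a {\it lattice number}, that is, $n=a^2+ab+b^2$ with $a,b\in\Z$. If $n+1$ is a lattice number, deleting one disc gives a packing of $n$ discs of density
$$
\frac{n}{n+1}\,\delta_\Delta .
$$

Connelly and Dickinson \cite{CD} made two conjectures about this value. Their Density Gap Conjecture states that, if $n+1$ is a lattice number and $n$ is not, the packing with one vacancy is the only densest one. Their second conjecture concerns every $n$. It states that a collectively jammed packing which is not triangular has density at most $\frac n{n+1}\delta_\Delta$, with equality only for the packing with one vacancy. They also observed that the first conjecture implies the conjecture of L. Fejes T\'oth that the triangular packing of the plane remains solid \cite{FT} when a disc is removed.

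The locally densest packings with $n\le6$ were determined in \cite{DGKX}. In \cite{CD} the gap is established when the faces of the contact graph are all rhombi, or form one strip of rhombi among triangles. The stability of the triangular packing under small motions is studied in \cite{BD}, and the square torus in \cite{CFKS}. The closest general result known to us is the recent proof of the Erd\H os--Oler conjecture by Wang, Yue and Zeng \cite{WYZ}: an equilateral triangle filled by a triangular array cannot be shrunk after one disc is deleted. Their proof completes the packing by a perfect lattice outside the walls of the container. A torus has no walls, and neither the orientation nor the number of sites of a reference lattice is given in advance.

In this paper we prove both conjectures for all $n\ge n_0$ (Theorem \ref{main} and Corollary \ref{cor}). The number $n_0$ comes from compactness arguments and is not explicit. The remaining values of $n$ are not treated.

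The argument runs as follows. The excess area is split among the Delaunay triangles. For an angle $\tau$, we round the edges to the triangular lattice rotated by $\tau$, and we distribute the excess area over the values of $\tau$. For some $\tau$ there is at most one pair of dislocations. A dislocation can be pushed across three of the six kinds of oriented contacts without making their rounded lengths exceed one. We show that two dislocations which cannot be cancelled in this way cost at least the area of one vacancy, which is more than is available. We thus obtain a map from the packing to a lattice torus which stretches no contact. If the packing carries a stress, this torus has $n$ or $n+1$ sites, and in the second case the packing is exactly crystalline.

In the first case the packing is a small perturbation of a slightly dilated crystal, and we have to show that it is not jammed. This does not follow by linearization, because the quadratic terms in the contact constraints can be as large as the dilation. We pass to a continuum limit, where the force along a line and the jump of the displacement satisfy a product bound that is strong enough to conclude.

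Some of the tools have earlier sources. The surplus of a Delaunay triangle, combined with angle sums at the vertices, is also the basis of \cite{WYZ}. For sticky discs, the excess energy is decomposed over faces in \cite{DLF}, and edge directions modulo $\pi/3$ serve as an orientation variable in \cite{DLNP}. For tilings by squares and triangles, our rounding is the collapse of the squares described in \cite{CD}. The estimate on a single triangle that we need is proved in the Appendix.

\section{Setting of the problem}
We identify $\R^2$ with $\C$ and set $\zeta:=e^{i\pi/3}$, $\Lambda:=\Z+\zeta\Z$. {\it Angles and directions are measured in units of $\pi/3$.} The letter $C$ denotes absolute constants.

\subsection{Packings and stresses}
A {\it packing} is a set $X$ of $n$ points of $\C/\ell\Lambda$ whose lifts have mutual distances at least $1$. We always assume that $\ell$ is large. The density of $X$ is $n\ell^{-2}\delta_\Delta$, so the packings of interest are those with
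\begin{equation}\label{dense}
\ell^2\le n+1 .
\end{equation}
A {\it contact} is a pair of points at distance $1$. We write $v_e$ for the vector of an oriented edge $e$. A {\it stress} is a family of numbers $\sigma_e\ge0$ on the contacts, not all zero, such that at each point the sum of $\sigma_ev_e$ over the outgoing contacts vanishes. Summing by parts, every $w:X\to\C$ with increments $D_ew$ satisfies
\begin{equation}\label{equil}
\sum_e\sigma_e\,\overline{v_e}\,D_ew=0 .
\end{equation}

A packing is {\it collectively jammed} if its only continuous motions through packings are translations. It is {\it locally densest} if no small perturbation of the centres allows larger discs. We use two results of Connelly \cite{C} and Roth and Whiteley \cite{RW}, recalled in \cite[Section 1]{CD}.
\begin{itemize}
\item A collectively jammed packing with at least two points has a stress which is positive on every contact, and at no point do the contact vectors lie in a closed half-plane.
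\item A locally densest packing contains a collectively jammed subpacking with at least two points.
\end{itemize}
Such a subpacking is called a {\it spine}.

\subsection{The Delaunay graph}
Let $X$ be {\it saturated}, meaning that no point can be added. Fix a periodic Delaunay triangulation. It has $2n$ triangles, all of circumradius $R<1$, and every contact is one of its edges. For an edge $e$ define $x_e\in[0,2)$ and $\bar x_e$ by
$$
|v_e|=2\sin\frac{\pi(1+x_e)}6,\qquad \bar x_e:=\min\{x_e,1\}.
$$
In a triangle $T$, let $\ell_k$ and $x_k$ refer to the side opposite to the angle $\alpha_k$. By the sine rule,
\begin{equation}\label{sine}
\alpha_k>\frac{1+x_k}2,\qquad\text{so that}\qquad \frac12<\alpha_k<2 .
\end{equation}
Computing the area from the largest angle, we see that the {\it surplus} $\ep(T):=\frac4{\sqrt3}|T|-1$ is positive unless $T$ is a unit equilateral triangle. Moreover,
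\begin{equation}\label{total}
\sum_T\ep(T)=2(\ell^2-n).
\end{equation}
This gives Thue's theorem: every packing has $\ell^2\ge n$, with equality only if it is triangular.

If $T,T'$ are the triangles on an edge $e$, then
\begin{equation}\label{edge}
x_e\le C\big(\ep(T)+\ep(T')\big).
\end{equation}
Indeed, one of the two angles opposite to $e$, say the one in $T$, is not obtuse. The two shorter sides of $T$ are at most $1+\ep(T)$. If $e$ is the longest side, the opposite angle is at most $1+C\ep(T)$.

\begin{lemma}\label{angles}
Let $\{i,j,k\}=\{1,2,3\}$ and $\gamma_k:=\alpha_k-1+\frac12(x_i+x_j)$. Then
\begin{itemize}
\item[(i)] $0\le\gamma_k<1$ and $x_i-\gamma_k\le1$;
\item[(ii)] $\alpha_k\le1+x_k$;
\item[(iii)] if $x_j,x_k\le1$, then $\alpha_k\le1-\frac12\bar x_i+\frac12x_j+x_k$.
\end{itemize}
\end{lemma}
\begin{proof}
{\it Proof of (i).} By \eqref{sine} we have $\gamma_k<1$, and also $\gamma_k>0$ if $x_i+x_j\ge1$. If $x_i+x_j<1$, two sides $\ell_i,\ell_j$ at the angle $1-\frac12(x_i+x_j)$ span a third side of squared length
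$$
1-8\sin\frac{\pi x_i}6\,\sin\frac{\pi x_j}6\,\cos\frac{\pi(x_i+x_j)}6\le1,
$$
so $\gamma_k\ge0$. The function $\arcsin\frac{t}{2R}-\arcsin\frac t2$ is increasing. Hence $\frac12(x_i-x_j)\le\alpha_k$, which is the last inequality.

{\it Proof of (ii).} Use $\ell_k^2\ge4\ell_i\ell_j\sin^2\frac{\pi\alpha_k}6$.

{\it Proof of (iii).} Shortening the longest side increases the other two angles, so we may assume $x_i\le1$. Equality holds when $\ell_j=\ell_k=1$. Increase $\ell_j$ and $\ell_k$ to their values. All sides stay in $[1,\sqrt3]$, so all angles stay at most $2$, and the height $h_k$ on the side $\ell_k$ is at least $(1-\ell_k^2/4)^{1/2}$. Therefore
$$
\frac\pi3\frac{\partial\alpha_k}{\partial\ell_k}=\frac1{h_k}\le\frac\pi3\frac{dx_k}{d\ell_k},\qquad
\frac\pi3\frac{\partial\alpha_k}{\partial\ell_j}=-\frac1{\ell_j}\cot\frac{\pi\alpha_i}3\le\frac1{\sqrt3}\le\frac\pi6\frac{dx_j}{d\ell_j}.\qedhere
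$$
\end{proof}

\subsection{Rounded directions}\label{round}
Let $\tau\in[0,1)$. We discard the finitely many $\tau$ for which $\tau+\Z$ contains an endpoint of one of the intervals below. For an oriented edge $e$ of direction $\theta$, set
$$
I_e:=\Big(\theta+\frac{1-x_e}2,\ \theta+\frac{1+x_e}2\Big),\qquad \nu_e:=\sharp\big(I_e\cap(\tau+\Z)\big).
$$
Let $\hat\theta$ be the average of $\lfloor s-\tau\rfloor$ over the two endpoints $s$ of $I_e$. We call $e$ a {\it bond} if $\nu_e=0$, and {\it broken} otherwise. Every contact is a bond, and $e$ is broken for a set of $\tau$ of measure $\bar x_e$. For a bond, $\hat\theta$ is the integer nearest to $\theta-\tau$, and we call $\zeta^{\hat\theta}$ its {\it label}.

Consider a corner of a triangle, going counterclockwise from $e$ to $e'$, with directions $\theta$ and $\theta'=\theta+\alpha$. Its {\it gap} is the interval
$$
\Big(\theta+\frac{1-x_e}2,\ \theta'-\frac{1-x_{e'}}2\Big).
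$$
Modulo $1$, the gap has the left endpoint of $I_e$ and the right endpoint of $I_{e'}$. Its length is the number $\gamma$ of Lemma \ref{angles}, so it contains $g\in\{0,1\}$ points of $\tau+\Z$. The {\it rounded angle} of the corner is
$$
\hat\alpha:=\hat\theta'-\hat\theta=1+g-\tfrac12(\nu_e+\nu_{e'}).
$$
Like the true angles, the rounded angles add up to $6$ around a vertex and to $3$ in a triangle. In particular,
\begin{equation}\label{count}
g_1+g_2+g_3=\nu_1+\nu_2+\nu_3\qquad\text{in every triangle.}
\end{equation}
A triangle is {\it regular} if its sides are bonds; its rounded angles are then $1,1,1$. It is a {\it half-rhombus} if $\nu_k=g_k=1$ for some $k$ and the other two sides are bonds; its rounded angles are then $2,\frac12,\frac12$. All other triangles are {\it defective}.

\subsection{Preliminaries on $BD$ functions}\label{bd}
We use the following facts on functions of bounded deformation; see \cite{ACDM}. Bounded sequences in $BD_{\rm loc}$ are precompact in $L^1_{\rm loc}$. At a jump point of $U\in BD_{\rm loc}$, the blow-ups of $U$ converge in $L^1_{\rm loc}$ to a function with values $U^\pm$ on the two sides of a line. Finally, let $e$ be a unit vector. On almost every line parallel to $e$, each jump of the restriction of $\langle U,e\rangle$ occurs at a jump point of $U$ whose blow-up line is transversal to $e$, and the one-sided limits are $\langle U^\pm,e\rangle$.

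\section{Lattice structure of dense packings}
In this section we compare a saturated packing satisfying \eqref{dense} with a lattice. No jamming assumption is made.

\subsection{Removal of dislocations}
A {\it labelling} assigns to each oriented edge an element $\lambda_e\in\Lambda$, which changes sign with the orientation. The {\it circulation} of a triangle is the sum of the labels of its sides, oriented counterclockwise.

\begin{theorem}\label{labels}
Let $X$ be saturated and satisfy \eqref{dense}. There is a labelling, with zero circulation on every triangle, such that
\begin{itemize}
\item[(i)] $|\lambda_e|\le1$ on the contacts, and $|\lambda_e|\le C$ on all edges;
\item[(ii)] for all but $C$ triangles, the labels are the sides of a positively oriented unit equilateral triangle.
\end{itemize}
\end{theorem}
\begin{proof}
{\it Notation 1.} For each $\tau$ set
$$
w(e):=\begin{cases}\frac8{15}x_e&\text{if $e$ is a bond,}\\[1mm] \frac23(1-\bar x_e)&\text{if $e$ is broken,}\end{cases}
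\qquad\qquad \kappa(x):=\tfrac23\big(x-\tfrac5{14}\big)_+ .
$$
Let $\xi(T):=0$ if $T$ is not defective. For a defective $T$ let
\begin{equation}\label{xi}
\xi(T):=\begin{cases}\big(\frac23\bar x_e-\min\{\frac15,\frac8{15}x_b\}\big)_+&\text{if $e$ is its only broken side,}\\[1mm] \sum_{e\text{ broken}}\kappa(\bar x_e)&\text{if it has several broken sides,}\end{cases}
\end{equation}
where $b$ is the longer of the two other sides. The mean of $w(e)$ over $\tau$ is $\frac65\bar x_e(1-\bar x_e)$. We split it equally between the two triangles on $e$. By Lemma \ref{local}, \eqref{total} and \eqref{dense}, we can fix $\tau$ with
\begin{equation}\label{budget}
\sum_ew(e)+\sum_T\xi(T)<2 .
\end{equation}
There are at most $C$ broken edges. For those with $x_e\le\frac12$ this follows from \eqref{budget}, and for the others from \eqref{edge}.

\vskip5pt
{\it Notation 2.} Gluing the triangles along the broken edges, we obtain {\it faces}. A {\it core} is a face which contains a defective triangle. Any other face is a regular triangle or a pair of half-rhombi. The labels of such a pair form a rhombus, and we label its broken edge by the corresponding diagonal. The broken edges of the cores receive the label $0$. Now only triangles of cores can have nonzero circulation.

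A {\it cluster} is a class of the equivalence relation on cores generated by sharing an edge which is not a contact. Its {\it Burgers vector} is the sum of the circulations of its triangles. The Burgers vectors add up to zero. The {\it value} of a set of triangles is the sum of $\xi$ over these triangles and of $w$ over their edges, each edge counted once. Since $w=0$ on contacts, the values of the clusters add up to less than $2$.

\vskip5pt
{\it Claim 1:} Every core has value at least $\frac23$. A cluster of value less than $1$ with Burgers vector $\beta\ne0$ is a single core, $|\beta|=1$, and the labels of its boundary are $\beta$ times one of the sequences
\begin{equation}\label{shapes}
(1,\zeta,\zeta^3,\zeta^5),\qquad(1,1,\zeta^2,\zeta^4),\qquad(1,\zeta,\zeta^2,\zeta^4,\zeta^5).
\end{equation}

Each broken edge $e$ of a core lies on a defective triangle, whose $\xi$ includes at least $\kappa(\bar x_e)$ for this edge. So $e$ contributes at least $w(e)+\kappa(\bar x_e)\ge\frac37$. In the first case of \eqref{xi} we have, more precisely,
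\begin{equation}\label{leaf}
w(e)+\xi(T)\ge\tfrac7{15},\qquad w(e)+\xi(T)+w(b)\ge\tfrac23 .
\end{equation}
This proves the first assertion. It also shows that the value is at least $\frac23+\frac37>1$ in each of the following cases:
\begin{itemize}
\item the cluster has two or more cores, or three or more broken edges;
\item it is a chain of three triangles, and an end of the chain is defective;
\item it consists of two triangles glued along an edge with $\nu_e=2$.
\end{itemize}
Two possibilities remain. The first is a pair of triangles glued along an edge with $\nu_e=1$. By \eqref{count} each has one corner with $g=1$. If one of them is a half-rhombus, the rounded angles of the core are $2,2,1,1$. If both are defective, they are $3,1,1,1$ or $2,1,2,1$, and in the last case $\beta=0$. The second possibility is a triangle glued to two half-rhombi. It has two corners with $g=1$, so the rounded angles of the core are $2,2,2,2,1$. This proves the claim.

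\vskip5pt
{\it Notation 3.} We call the cores in \eqref{shapes} {\it trapezoid}, {\it kite} and {\it pentagon}. The {\it base points} of a trapezoid or pentagon are the two ends of the side with label $\beta$. The only base point of a kite is the common end of the two sides with label $\beta$. If $K$ is a cluster of value less than $1$ with $\beta\neq0$, let $\NN(K)$ consist of $K$ and all triangles at its base points. For the other clusters let $\NN(K):=K$.

To {\it move $\beta$} from a triangle $T$ to an adjacent one is to subtract $\beta$ from the label of the common edge, oriented as a side of $T$. The move is {\it admissible} if that edge is not a contact, or if its new label has modulus at most $1$.

\vskip5pt
{\it Claim 2:} The Burgers vector of $K$ can be brought by admissible moves from any triangle of $K$ to any triangle of $\NN(K)$.

Within $K$ no contact has to be crossed. Let $p$ be a base point, and normalize the labels so that $\beta=1$. A contact leaving $p$ with label $\zeta^k$ can be crossed counterclockwise if $k\in\{2,3,4\}$, and clockwise if $k\in\{5,6,7\}$. The corner of $K$ at $p$ lies between the exponents $0$ and $2$, or $1$ and $3$, or $0$ and $3$. The exponents of the bonds are monotone around $p$. Hence every triangle at $p$ is reached by turning one way or the other.

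\vskip5pt
{\it Claim 3:} If $K$ has nonzero Burgers vector and $\NN(K)$ contains no triangle of another core, then $\NN(K)$ has value at least $1$.

We may assume that $K$ is as in \eqref{shapes}. Set $t_e:=x_e$ for bonds and $t_e:=1-\bar x_e$ for broken edges, so that $w(e)\ge\frac8{15}t_e$. Let $S$ be the sum of $t_e$ over the edges of $\NN(K)$ other than the broken edges of $K$. Since $\frac7{15}+\frac8{15}=1$ and $\frac67+\frac8{15}(2-\sqrt3)>1$, it suffices to prove
\begin{equation}\label{S}
S\ge1\ \text{ for a trapezoid or a kite},\qquad S\ge2-\sqrt3\ \text{ for a pentagon}.
\end{equation}
Let $P$ be a set of base points, and let $d(T)$ be the sum of $\alpha-\hat\alpha$ over the corners of $T$ at points of $P$. Then $\sum_Td(T)=0$. Call an edge a {\it spoke} if exactly one of its ends is in $P$. If $T$ has exactly one vertex in $P$, call the opposite side its {\it rim}. For $T$ outside $K$ we have
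\begin{equation}\label{outside}
d(T)\le t_{\rm rim}+\tfrac12\sum_{\text{spokes of }T}t_e,
\end{equation}
where the first term is absent if there is no rim. For a regular $T$ this follows from Lemma \ref{angles} (ii) if one vertex is in $P$, and from $\gamma\ge0$ at the third vertex if two are. For a half-rhombus whose corner with $\hat\alpha=2$ is at a point of $P$, we have $d(T)<0$ by \eqref{sine}. Otherwise just one end of its broken side is in $P$, and we use Lemma \ref{angles} (iii).

An angle between two bonds differs from its rounded value by less than $1$. Hence trapezoids and pentagons are strictly convex, and their sides are not rims of outside triangles. For kites the latter is clear. Moreover, no edge is a rim for both base points $p,q$. Otherwise, since the edge $pq$ does not cross it, one of its ends would see $pq$ under an angle larger than $2$, by \eqref{sine}. This would give $|p-q|>\sqrt3$, which is impossible for a bond. Thus, when we add \eqref{outside} over $T$, each edge has coefficient at most $1$. A side of $K$ has coefficient at most $\frac12$, and $0$ unless it is a spoke.

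Let $K$ be a trapezoid $pqrs$ and $P=\{p,q\}$, where $pqs$ is the half-rhombus. Using $\gamma\ge0$ and \eqref{sine} at $s$, and Lemma \ref{angles} (iii) at $q$, we get
$$
d(pqs)\le-\tfrac12(1-\bar x_{qs})+\tfrac12x_{ps},\qquad d(qrs)\le-\tfrac12(1+\bar x_{qs})+\tfrac12x_{qr}+x_{rs}.
$$
Together with \eqref{outside}, this gives $0\le S-1$. For a kite, the second estimate holds in both triangles, with the same conclusion.

Let $K$ be a pentagon $pqros$, with angles $2-\delta_p$ and $2-\delta_q$ at its base points. Let $P$ consist of the base points with $\delta>0$, and set $\Delta:=(\delta_p)_++(\delta_q)_+$. Then \eqref{outside} gives $S\ge\Delta+x_{ro}+x_{os}$. We may assume $\Delta<\frac12$. We have $\cos\frac{\pi(1+\delta)}3\ge\frac12-\delta_+$ for $-1\le\delta\le\frac12$, so projecting the path $spqr$ on the line $pq$ yields $|r-s|\ge2-\Delta$. On the other hand, the angle at $o$ is less than $2$, and bonds satisfy $|v_e|\le1+x_e$. Hence $|r-s|\le\sqrt3+x_{ro}+x_{os}$, and \eqref{S} follows.

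\vskip5pt
{\it Conclusion.} By Claim 1 there are at most two clusters. Changing labels on edges which are not contacts, we collect the circulation of each cluster in one of its triangles. If the Burgers vectors vanish, we stop. Otherwise there are two clusters $K,K'$, with Burgers vectors $\pm\beta$. By Claim 3 and \eqref{budget}, the sets $\NN(K)$ and $\NN(K')$ share a triangle, or an edge which is not a contact. Moving $-\beta$ across an edge is the same as moving $\beta$ in the opposite direction. So Claim 2 gives a path of admissible moves for $\beta$ between the two collecting triangles, and we may take it simple. After these moves all circulations vanish. At most $C$ labels have been changed, by bounded amounts, and (i) and (ii) follow.
\end{proof}

\subsection{Compactness}
The labelling of Theorem \ref{labels} consists of the increments of a map from the lifted points to $\Lambda$. Let $\phi:\C\to\C$ be its piecewise affine extension. By \eqref{total} and \eqref{edge},
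\begin{equation}\label{phi}
\|\nabla\phi\|_\infty\le C,\qquad\int_{\C/\ell\Lambda}\dist(\nabla\phi,SO(2))\le C .
\end{equation}

\begin{lemma}\label{null}
If $\phi:\C\to\C$ is Lipschitz and $\dist(\nabla\phi,SO(2))\in L^1(\C)$, then $\int_\C(\det\nabla\phi-1)=0$.
\end{lemma}
\begin{proof}
We have $f:=\bar\partial\phi\in L^1\cap L^2$. Let $g$ be its Beurling transform, so that $\hat g(\omega)=(\bar\omega/\omega)\hat f(\omega)$ and $\|g\|_2=\|f\|_2$. The function $\partial\phi-g\in L^\infty+L^2$ is entire, hence constant. The constant has modulus $1$, and after a rotation it equals $1$. Then
$$
\det\nabla\phi-1=2\Re g+|g|^2-|f|^2,
$$
so $\Re g\in L^1$. As $\omega\to0$ along a ray, the Fourier transform of $\Re g$ tends to $\Re\big((\bar\omega/\omega)\hat f(0)\big)$. By continuity this limit does not depend on the ray, and its average over the rays is zero. Hence $\int\Re g=0$.
\end{proof}

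\begin{theorem}\label{compact}
Consider a sequence of saturated packings satisfying \eqref{dense}, with $n\to\infty$. Up to a subsequence, the following hold.
\begin{itemize}
\item[(i)] There is $a\in\C$, with $a\ell\in\Lambda$, such that $\phi(z)-az$ is $\ell\Lambda$-periodic.
\item[(ii)] The integer $N:=|a\ell|^2$ satisfies either $N\ge n+1$ throughout, or $N=n$ throughout. In the second case $\max_ex_e\to0$.
\end{itemize}
\end{theorem}
\begin{proof}
{\it Proof of (i).} There is a linear map $Lz=az+b\bar z$ with $L(\ell\Lambda)\subset\Lambda$ such that $\phi-L$ is periodic. Since $b$ is the mean of $\bar\partial\phi$, \eqref{phi} gives $|b|\le C\ell^{-2}$. But $L(\ell\zeta)-\zeta L(\ell)=b\ell(\bar\zeta-\zeta)$ belongs to $\Lambda$. Hence $b=0$.

{\it Proof of (ii).} Let $1+m(T)$ be $\frac4{\sqrt3}$ times the signed area of $\phi(T)$. Then $m(T)$ is a bounded integer, it is nonzero for at most $C$ triangles, and $\sum_Tm(T)=2(N-n)$. Along a subsequence, these triangles form groups of bounded diameter whose mutual distances diverge, and the sum of $m$ over each group is constant.

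Translate an arbitrary sequence of vertices to the origin. Along a further subsequence, the triangulations and the labellings converge locally. By \eqref{phi}, Lemma \ref{null} applies to the limit map, and it gives $\sum m(T)=\sum\ep(T)$ in the limit. The limit contains at most one group. So the sum of $m$ over each group is nonnegative, and $N\ge n$. If $N=n$, all these sums vanish, and every limit has zero surplus. Thus $\max\ep(T)\to0$, and we conclude by \eqref{edge}.
\end{proof}

\section{Jammed packings}
We first exclude stresses on packings which are uniformly close to a dilated crystal. Then we prove the main result.

\subsection{Dilated crystals}
\begin{proposition}\label{nostress}
Consider a sequence of saturated packings with $n\to\infty$, $n<\ell^2\le n+1$ and $\max_ex_e\to0$. For large $n$ these packings have no stress.
\end{proposition}
\begin{proof}
Assume that along a subsequence there are stresses $\sigma$, normalized by $\sum_e\sigma_e=1$. We proceed in five steps.

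\vskip5pt
{\it Step 1: lattice coordinates.} For large $n$ all degrees are $6$, so the lifted triangulation is isomorphic to that of $\Lambda$. An orientation preserving isomorphism satisfies \eqref{phi}, and the proof of Theorem \ref{compact} (i) applies to it. After a similarity, the points of $X$ are therefore $z+u(z)$, $z\in\Lambda$. Here $u$ has mean zero and is periodic under a sublattice of $\Lambda$ which is a rotated copy of $\sqrt n\Lambda$. The squared contact distance is now $1-2\delta$, where
$$
0<\delta:=\tfrac12\big(1-n\ell^{-2}\big)\le\tfrac1{2n}.
$$
The affine interpolation of $u$ satisfies $\|\bar\partial u\|_\infty\to0$ and $\|\bar\partial u\|_1\le C$. We have $\|\partial u\|_2=\|\bar\partial u\|_2$, and $u$ is the convolution of $\bar\partial u$ with the periodic Cauchy kernel, which is bounded by $C/\dist(\cdot,0)$. It follows that $\|u\|_\infty\to0$.

Let $e_k:=\zeta^{2k}$ and $u_k:=\langle u,e_k\rangle$ for $k=1,2,3$. For a lattice edge $e$ of direction $e_k$, the packing condition reads
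\begin{equation}\label{slack}
s_e:=D_eu_k+\delta+\tfrac12|D_eu|^2\ge0,
\end{equation}
with equality on contacts. By \eqref{equil} with $w=u$ we get $\sum\sigma_e|D_eu|^2=2\delta$. Since $\sum_k(D_eu_k)^2=\frac32|D_eu|^2$, equality in \eqref{slack} then gives
\begin{equation}\label{key}
\sum_{k=1}^3\ \sum_{e\nparallel e_k}\sigma_e(D_eu_k)^2=(3-o(1))\,\delta .
\end{equation}
We will show that each of the three inner sums is at most $(\frac12+o(1))\delta$.

\vskip5pt
{\it Step 2: a priori bounds.} Set $\eta:=\delta\sqrt n$ and $B:=\sum_e|D_eu|^2$. We claim that
\begin{equation}\label{apriori}
B\le C\eta^2\sqrt n\le C\eta,\qquad\|u\|_\infty\le C\eta .
\end{equation}
Write $\epsilon_e:=D_eu_k$ for $e$ of direction $e_k$. These numbers add up to zero, so $\sum|\epsilon_e|\le C(n\delta+B)$ by \eqref{slack}. On each triangle, $\bar\partial u$ is a fixed linear combination of the three $\epsilon_e$. Hence $B\le C\sum\epsilon_e^2=o(1)(n\delta+B)$, and $B\le n\delta$. The Cauchy kernel now gives $\sum_z|u(z)|\le Cn\eta$. The increments of $u_k|u_k|$ in the direction $e_k$ also add up to zero. Each is at least $\frac12\epsilon_e^2$ when $\epsilon_e>0$. Using \eqref{slack} for the negative ones, we obtain
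$$
B\le C\sum_e\epsilon_e^2\le C\delta\sum_z|u(z)|+Cn\delta^2+o(B),
$$
which proves the bound on $B$.

By \eqref{slack}, $u_k$ decreases by at most $C\eta$ along at most $\sqrt n$ steps in the direction $e_k$. Since $u_1=-u_2-u_3$, for integers $0\le s,t\le\sqrt n$ we have
$$
u_1(z)\le u_1(z+te_1)+C\eta\le-u_2(z+te_1-se_2)-u_3(z+te_1-se_3)+C\eta .
$$
Averaging in $s,t$ gives $u_1\le C\eta$. The same holds for $u_2$ and $u_3$, and \eqref{apriori} follows. In particular,
\begin{equation}\label{line}
\sum s_e\le C\eta\quad\text{along every lattice segment of length at most }\sqrt n .
\end{equation}

\vskip5pt
{\it Step 3: the continuum limit.} We rescale lengths by $n^{-1/2}$. Along a subsequence the period lattices converge to a rotated copy of $\Lambda$. The functions $\eta^{-1}u(\sqrt n\,\cdot)$ are bounded in $L^\infty\cap BD_{\rm loc}$, and we may assume that they converge in $L^1_{\rm loc}$ to a periodic $U$. By \eqref{slack} and \eqref{apriori}, $\partial_kU_k\ge-1$, where $\partial_k$ is the derivative along $e_k$. Let $J^*$ be the least number which bounds, for each $k$, the jumps of $U_k$ on almost every line parallel to $e_k$.

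Place the mass $\sigma_e$ on each rescaled edge of direction $e_k$, and let $\Sigma_k$ be a weak limit of these measures. The $\Sigma_k$ have total mass $1$ on the limit torus. By \eqref{equil},
\begin{equation}\label{limequil}
\sum_k\int\partial_kV_k\,d\Sigma_k=0\qquad\text{for every smooth periodic }V .
\end{equation}
By equilibrium, the rescaled triangulation of $X$ carries a convex piecewise affine function $H_n$ whose gradient jumps by $\sqrt n\,\sigma_e$ across each edge $e$, in the normal direction. This is Maxwell's lifting. The Hessians have locally bounded mass. So, after subtracting affine functions, we may assume that $H_n\to H$ locally uniformly, where $H$ is convex and
\begin{equation}\label{hess}
D^2H=\sum_k(ie_k)\otimes(ie_k)\,\Sigma_k .
\end{equation}
The interiors of the subdifferentials $\partial H(y)$ are pairwise disjoint. Hence $\partial H(y)$ is a point or a segment for all but countably many $y$. Let $F^*$ be the supremum of the lengths of these segments.

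\vskip5pt
{\it Step 4: we have $F^*J^*\le1$.} Let $\partial H(y)$ be a segment of length $F>0$. The blow-ups of $H$ at $y$ converge to the support function of this segment, whose Hessian has rank one and is carried by a line. By \eqref{hess}, this line is $\R e_j$ for some $j$. Moreover, the measures $A\mapsto r^{-1}\Sigma_j(y+rA)$ converge, as $r\to0$, to $F$ times the length measure on it.

Let $0<J<J^*$. By Subsection \ref{bd}, there is a jump point of $U$, with blow-up line transversal to some $e_k$, at which $U_k$ increases by more than $J$. The limit torus is invariant under rotations by $2\pi/3$. After rotating and translating $U$, we may thus assume that this point is $y$ and that $k=j$. Let $V$ be a mollification of $U$ at scale $r$. Then $1+\partial_iV_i\ge0$ for all $i$, and \eqref{limequil} gives
$$
\int(1+\partial_jV_j)\,d\Sigma_j\le1 .
$$
Restrict the integral to a ball about $y$ whose radius is a large fixed multiple of $r$, and let $r\to0$. The two blow-ups give $FJ\le1$.

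\vskip5pt
{\it Step 5: the estimate of \eqref{key}.} Fix $k$ and let $m:=\lfloor n^{1/4}\rfloor$. The edges not parallel to $e_k$ form closed zigzags, each lying between two adjacent lattice lines of direction $e_k$. Cut each zigzag into blocks of between $m$ and $2m$ edges, and mark in each block an edge which minimizes $|D_eu|$. The marked edges cut the zigzags into {\it windows} $I$. Set
$$
F_I:=\sqrt n\sum_{e\in I}\sigma_e,\qquad J_I:=\eta^{-1}\sum s_e,
$$
where the second sum runs over the left side of the window. By \eqref{slack}, \eqref{apriori} and \eqref{line}, we have $J_I\le C$ and $n^{-1/2}\sum_IJ_I\to1$.

Orient the edges of $I$ from left to right. Up to the terms $\delta+\frac12|D_eu|^2$ in \eqref{slack}, the quantity $D_eu_k$ increases at each step on the right side, and decreases by $s_e$ at each step on the left side. Comparing with the first and the last edge of the window, we obtain
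\begin{equation}\label{window}
|D_eu_k|\le\eta J_I+\rho_I\qquad\text{for }e\in I .
\end{equation}
Here $\rho_I$ is the sum of those terms over both sides, plus $|D_eu|$ at the two marked edges. By \eqref{apriori},
\begin{equation}\label{rho}
\sum_I\rho_I^2\le C\big(nm\delta^2+B^2+B/m\big)=o(\eta^2\sqrt n).
\end{equation}

Between the two ends of a window, $\langle\nabla H_n,e_k\rangle$ increases by $(\frac{\sqrt3}2+o(1))F_I$. Hence $F_I\le C$. Subgradients of $H_n$ at points tending to $y$ accumulate only in $\partial H(y)$. By Step 4, if $\partial H(y)$ is a segment, it is orthogonal to some $e_j$, so its projection on $e_k$ has length at most $\frac{\sqrt3}2F^*$. Therefore $\limsup F_I\le F^*$ along windows tending to $y$, for all but countably many $y$. Now place the mass $n^{-1/2}J_I$ at each window. By \eqref{line}, a limit of these measures gives mass at most $Cr$ to a ball of radius $r$, so it has no atoms. We conclude that
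\begin{equation}\label{FJ}
\limsup\ n^{-1/2}\sum_IF_IJ_I\le F^* .
\end{equation}

Next fix $t>0$, and call a window {\it bad} if $J_I>J^*+t$. For small $r>0$, let $M^n_r(z)$ be $\eta^{-1}\sum s_e$ over the segment of direction $e_k$, centre $z$ and half-length $r\sqrt n$. After rescaling, $M_r^n$ converges in $L^1_{\rm loc}$ to
$$
M_r:=U_k(\cdot+re_k)-U_k(\cdot-re_k)+2r .
$$
If a segment of length about $r\sqrt n/3$ meets the left side of a bad window, then $M_r^n>J^*+t$ at all its sites. Cutting the lattice lines into such segments and using \eqref{line}, we get
$$
\limsup\ n^{-1/2}\sum_{I\text{ bad}}J_I\le\frac Cr\,\big|\{M_r\ge J^*+t\}\big| ,
$$
where the measure is taken in a fundamental domain. On almost every line parallel to $e_k$, the set on the right has length at most $Cr/t$, and it is empty for small $r$. So the right-hand side tends to $0$ with $r$, by dominated convergence. As $t$ is arbitrary, \eqref{FJ} and Step 4 give
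$$
\limsup\ n^{-1/2}\sum_IF_IJ_I^2\le F^*J^*\le1 .
$$
With \eqref{window} and \eqref{rho} this yields
$$
\sum_{e\nparallel e_k}\sigma_e(D_eu_k)^2\le(1+o(1))\,\eta^2=(1+o(1))\,n\delta^2\le\big(\tfrac12+o(1)\big)\delta,
$$
which contradicts \eqref{key}.
\end{proof}

\subsection{The density gap}
\begin{theorem}\label{main}
There is $n_0$ with the following property. Let $X$ be a packing of $n\ge n_0$ equal discs in a triangular torus, which is collectively jammed or locally densest. If its density is at least $\frac n{n+1}\delta_\Delta$, then $X$ is a triangular packing, or a triangular packing with one disc removed.
\end{theorem}
\begin{proof}
Assume that there are counterexamples with $n\to\infty$. They satisfy \eqref{dense} and have spines. By Thue's theorem $\ell^2>n$. They are also saturated, since otherwise adding a point would produce a triangular packing. We apply Theorem \ref{compact}. By Proposition \ref{nostress}, we have $N\ge n+1\ge\ell^2$, that is, $|a|\ge1$.

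Let $\sigma$ be a stress which is positive exactly on the contacts of a spine. Applying \eqref{equil} to $\phi(z)-az$ we get
$$
a\sum_e\sigma_e=\sum_e\sigma_e\,\overline{v_e}\,\lambda_e .
$$
By Theorem \ref{labels} (i), $|\overline{v_e}\lambda_e|\le1$. Hence $|a|=1$ and $\ell^2=N=n+1$, and $v_e=\bar a\lambda_e$ for each contact of the spine. So a connected component $Y$ of the lifted spine lies in a translate $\Lambda'$ of $\bar a\Lambda$.

At no point of $Y$ do the contact vectors lie in a closed half-plane. Thus two consecutive lattice neighbours of a point of $Y$ cannot both be missing from $Y$. If a site $z\notin Y$ is adjacent to a point of $Y$, their two common neighbours belong to $Y$. Going around $z$, all its six neighbours do. The set of sites in $Y$ or adjacent to $Y$ is therefore closed under adjacency, and it equals $\Lambda'$. So every unit triangle of $\Lambda'$ has at least two vertices in $Y$. The only point of such a triangle at distance at least $1$ from two vertices is the third vertex. Hence $X\subset\Lambda'/\ell\Lambda$. This set has $n+1$ points, so $X$ is not a counterexample.
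\end{proof}

\begin{corollary}\label{cor}
Let $n\ge n_0$ and let $X$ be a packing of $n$ equal discs in a triangular torus. Assume one of the following:
\begin{itemize}
\item[(i)] $n$ is not a lattice number;
\item[(ii)] $X$ is collectively jammed and is not triangular.
\end{itemize}
Then the density of $X$ is at most $\frac n{n+1}\delta_\Delta$, with equality only for a triangular packing with one disc removed.
\end{corollary}
\begin{proof}
Case (ii) is contained in Theorem \ref{main}. In case (i), the theorem applied to a densest packing gives the bound. A packing which attains it is itself densest, so the theorem applies to it as well.
\end{proof}

By the observation in \cite{CD}, case (i) also yields the solidity of the triangular packing with one disc removed. Indeed, a finite rearrangement of that packing fits in a torus with $n+1=3m^2$ for large $m$, and $n\equiv2\pmod3$ is not a lattice number.

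\appendix
\section{An estimate on a single triangle}
Here we prove the inequality used in \eqref{budget}. We regard $\tau$ as uniformly distributed in $[0,1)$.

\begin{lemma}\label{local}
Let $T$ have sides at least $1$ and circumradius less than $1$, and assume that it is not a unit equilateral triangle. Then
$$
c:=\frac35\sum_{k=1}^3\bar x_k(1-\bar x_k)+\int_0^1\xi(T)\,d\tau\ <\ \ep:=\ep(T).
$$
\end{lemma}
\begin{proof}
{\it Notation.} Let $x_1\ge x_2\ge x_3$, and set
$$
y_k:=\tfrac12(\ell_k^2-1)=\tfrac12-\cos\tfrac{\pi(1+x_k)}3,\qquad z:=x_2+x_3,\qquad Y:=y_2+y_3 .
$$
On $[0,1]$ we have $\frac3\pi\le\frac{dx}{dy}\le1.103$ and $|x-y|\le0.01$. Moreover $1.048x-0.024\le y\le x$ on $[0,\frac12]$, and $x\le y$ on $[\frac12,1]$. Heron's formula reads
\begin{equation}\label{heron}
(1+\ep)^2=1+\tfrac43\Big(\sum_ky_k(1-y_k)+2\sum_{i<j}y_iy_j\Big).
\end{equation}
The area is a multiple of the square root of a $2\times2$ Gram determinant, so $\ep$ is concave in $(y_1,y_2,y_3)$. For $x_k\le1$, the triangle with sides $1,1,\ell_k$ has surplus
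$$
\ep_k=\tfrac4{\sqrt3}\sin\tfrac{\pi x_k}6\sin\tfrac{\pi(1-x_k)}6,\qquad0.604\,x_k(1-x_k)\le\ep_k\le0.62\,x_k(1-x_k).
$$
Finally, let
$$
\psi(x):=\max\big\{\tfrac4{105},\tfrac5{21}-\tfrac8{15}x\big\},\qquad f(x):=\tfrac35x(1-x)+x\kappa(x).
$$
In the first case of \eqref{xi} we have $\xi\le\kappa(\bar x_e)+\psi(x_b)$.

\vskip5pt
{\it Step 1: two probabilities.} The interval $I_1$ shares an endpoint with each of the gaps at the vertices $2$ and $3$. By Lemma \ref{angles} (i), it exceeds each of them in length by at most $1$. So $\nu_1=2$ forces $g_2=g_3=1$. By \eqref{count}, if $g_1=1$ and the sides $2,3$ are bonds, then $T$ is a half-rhombus. This has probability at least
$$
p:=(\gamma_1-z)_+=\big(\alpha_1-1-\tfrac z2\big)_+ .
$$
Let $q$ be the probability that $T$ is defective and only the side $1$ is broken. Then $q\le\min\{1-\bar x_2,1-\gamma_1\}$. In this event $g_2=1$ or $g_3=1$. If $x_1\le1$, the shared endpoints and Lemma \ref{angles} (iii) thus give
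$$
q\le(\gamma_2-x_3)_++(\gamma_3-x_2)_+\le z .
$$
If $z=0$, then $0<x_1<1$ and $\xi=0$, and the lemma holds. From now on $z>0$. In Steps 2--6 we also assume $x_1\le1$.

\vskip5pt
{\it Step 2: the case $x_1\le\frac38$.} If only the side $1$ is broken, $\xi\le\frac23x_1-\frac8{15}x_2$. One of the other sides is broken with probability at most $z$, and then $\xi\le\frac1{30}x_1+\frac2{15}x_2$. So the mean of $\xi$ is at most $G:=z(0.7x_1-0.4x_2)\le0.53x_2$. Let $E:=\ep-\sum\ep_k$ and $d_k:=2\sin\frac{\pi x_k}6\ge1.04x_k$. Formula \eqref{heron} is equivalent to the identity in
$$
E\Big(2+2\sum_k\ep_k+E\Big)=\frac83\sum_{i<j}d_id_j\sin\frac{\pi(1+x_i+x_j)}6\ge1.44\,zx_1(1+0.8x_1).
$$
On the other hand,
$$
G\Big(2+2\sum_k\ep_k+G\Big)\le G(2+1.24x_1+3.1x_2)\le zx_1(1.4+0.87x_1).
$$
Hence $E>G$, and $c<\ep$.

\vskip5pt
{\it Step 3: two bounds for $x_1\ge\frac38$.} Now $y:=y_1\ge0.369$. If only the side $k\in\{2,3\}$ is broken, then $\xi\le\frac23(x_k-0.3)_+$. The total probability of these two events is at most $1-x_1$. With Step 1 we get
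\begin{align}
c&\le\tfrac35x_1(1-x_1)+\kappa(x_1)(x_1-p)+f_1(x_2)+f_1(x_3),\label{c1}\\
c&\le f_2(x_1)+f_2(x_2)+f(x_3),\label{c2}
\end{align}
where
$$
f_1(x):=\tfrac35x(1-x)+\tfrac23x(x-0.3)_++x\psi(x),\qquad f_2(x):=f(x)+(1-x)\psi(x).
$$

Assume $Y\le0.6$. The quotient $f_1(x)/x$ equals $\frac{88}{105}-\frac{17}{15}x$ on $[0,0.3]$, then $\frac{67}{105}-\frac7{15}x$ up to $\frac38$, and then $\frac{46}{105}+\frac x{15}$. Using the above comparisons of $x$ and $y$, separately for $x_k\le0.36$ and $x_k\ge0.36$, we find
$$
f_1(x_k)\le y_k\max\{0.925-1.25y_k,\ 0.48\}\qquad(k=2,3).
$$
Adding, we obtain
$$
f_1(x_2)+f_1(x_3)\le Y\max\{0.925-Y,\ 0.48\}+1.5\,y_2y_3 .
$$
Let $\ep_0(y,Y)$ be the surplus given by \eqref{heron} at $(y,Y,0)$. Then $(1+\ep)^2-(1+\ep_0)^2=\frac{16}3y_2y_3$. Since $\ep\le0.844$ and $\ep_0\le0.709$, it follows that $\ep\ge\ep_0+1.5\,y_2y_3$. By \eqref{c1}, for $Y\le0.6$ it suffices to prove
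\begin{equation}\label{goal}
\tfrac35x_1(1-x_1)+\kappa(x_1)(x_1-p)+Y\max\{0.925-Y,\ 0.48\}<\ep_0(y,Y).
\end{equation}
To estimate $p$, note that $\cos\frac{\pi\alpha_1}3=(\frac12+Y-y)/(\ell_2\ell_3)$ and $1\le\ell_2\ell_3\le1+Y$. So the value $y'$ which corresponds to $x=\alpha_1-1$ satisfies
\begin{equation}\label{yprime}
y'\ge y-Y-Y\big(y-\tfrac12-Y\big)_+ .
\end{equation}

\vskip5pt
{\it Step 4: the case $Y\le0.445$.} Set $a:=1-y\le0.631$. We have $1.103\,\kappa(x_1)\le0.475-0.73a$. By \eqref{yprime}, the left-hand side of \eqref{goal} is at most $\ep_1+\mu Y$, where
$$
\mu:=(0.475-0.73a)\max\{1.5,\ 2-a-Y\}+0.925-Y .
$$
Let $A:=2(1+\ep_1)=2\big(1+\frac43a(1-a)\big)^{1/2}$. By \eqref{heron}, the inequality $\ep_1+\mu Y<\ep_0$ amounts to
$$
D:=4-\tfrac83a-A\mu-Y\big(\mu^2+\tfrac43\big)>0 .
$$

Let first $a+Y\le\frac12$. Then $1.09\le\mu\le1.875$, so $\mu^2\le2.965\mu-2.04$. Also $A\le2+\frac43a(1-a)$. Expanding, we get $D\ge b_0+b_1Y+b_2Y^2$ with
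\begin{gather*}
b_0=0.25-1.3a+3.62a^2-3.56a^3+0.97a^4,\\
b_1=-1.91+6.24a-5.11a^2,\qquad b_2=4.37-2.17a .
\end{gather*}
For $a\le0.2$ we have $b_0\ge0.25-1.3a+2.9a^2>(1.91-5.2a)^2/15.7\ge b_1^2/(4b_2)$. For $0.2\le a\le0.5$ we have $b_1^2/(4b_2)\le0.06$, and $b_0\ge0.25-1.3a+3.62a^2-3.37a^3\ge0.08$, the cubic being decreasing. So $D>0$.

Let now $a+Y\ge\frac12$. Then $a\ge0.055$ and $\mu=1.6375-1.095a-Y\le1.14$, and
$$
D=\big[4-\tfrac83a-A(1.6375-1.095a)\big]-Y\big(\mu^2+\tfrac43-A\big).
$$
If $a\le\frac14$, then $2.06\le A\le2.24$. The bracket is at least $0.27$, and the subtracted term is at most $0.26$. If $a\ge\frac14$, then $2.23\le A\le2.31$ and $\mu\le1.364-Y$. The bracket is at least $0.13$, and the subtracted term is at most $0.125$, as one sees separately for $Y\le0.3$ and $Y\ge0.3$. Again $D>0$.

\vskip5pt
{\it Step 5: the case $0.445\le Y\le0.6$.} We have $f(x_1)\le0.43y$, and \eqref{yprime} gives $p\ge y-1.5Y-0.04$. If this last number is positive, then $\kappa(x_1)\ge0.22$. So the left-hand side of \eqref{goal} is at most
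$$
L:=0.43y+0.48Y-0.22\,(y-1.5Y-0.04)_+ .
$$
The function $L$ is affine on two quadrilaterals which cover $[0.36,1]\times[0.445,0.6]$. By concavity of $\ep_0$, it is enough to compare at their vertices:
$$
\begin{array}{c|cccccc}
y&0.36&0.7075&1&0.36&0.94&1\\
Y&0.445&0.445&0.445&0.6&0.6&0.6\\\hline
L\le&0.369&0.518&0.580&0.443&0.693&0.705\\
\ep_0\ge&0.436&0.563&0.586&0.484&0.702&0.708
\end{array}
$$

\vskip5pt
{\it Step 6: the case $Y\ge0.6$.} Here $y_2\ge0.3$. For $x\ge\frac38$ the function $f_2(x)=\frac4{105}+\frac{34}{105}x+\frac1{15}x^2$ is at most $0.4y+0.03$, where $y$ corresponds to $x$. On $[0.3,\frac38]$ it is at most $0.19$. So the right-hand side of \eqref{c2} is at most the convex function
$$
L:=0.4y_1+0.03+\max\{0.4y_2+0.03,\ 0.19\}+0.67y_3 .
$$
We compare at the vertices of the polytope $\{1\ge y_1\ge y_2\ge y_3\ge0,\ y_2+y_3\ge0.6\}$:
$$
\begin{array}{c|cccccc}
y_1&0.6&1&1&1&0.3&1\\
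y_2&0.6&0.6&1&1&0.3&0.3\\
y_3&0&0&0&1&0.3&0.3\\\hline
L&0.54&0.70&0.86&1.53&0.541&0.821\\
\ep\ge&0.612&0.708&0.914&2&0.6&0.843
\end{array}
$$

\vskip5pt
{\it Step 7: the case $x_1>1$.} If $x_2>1$, then $T$ is acute by \eqref{sine}. Truncating its sides at a level which decreases to $\sqrt3$ keeps it acute and lowers its area. Since \eqref{c2} holds with $\bar x_k$ in place of $x_k$, Step 6 applies.

If $x_2\le1$, Step 1 gives
$$
c\le\hat c:=\tfrac37(1-p)+f(x_2)+f(x_3)+\psi(x_2)\min\{1-x_2,\ 1-\gamma_1\}.
$$
Fix $\ell_2,\ell_3$, and let $\alpha_1$ increase from the value at which $x_1=1$ to $2-\frac z2$, where the circumradius is $1$. At the starting point $1-\gamma_1\le z$, by Lemma \ref{angles} (iii). So there $\hat c$ is at most the right-hand sides of both \eqref{c1} and \eqref{c2}, and $\hat c<\ep$ by Steps 3--6. The difference $\ep-\hat c$ increases while $\alpha_1$ is acute. When $\alpha_1$ is obtuse we have $z<1$, the function $\hat c$ is affine in $\alpha_1$, and $\ep-\hat c$ is concave. It remains to check the endpoint $\alpha_1=2-\frac z2$ for $z<1$. There
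$$
\hat c\le\ep_2+\ep_3+z\big(\tfrac37+\kappa(z)\big),\qquad\ep=\ep_2+\ep_3+\Big(1-\tfrac2{\sqrt3}\sin\tfrac{\pi(1-z)}3\Big).
$$
The last bracket is convex in $z$. By its tangents at $0$ and $1$, it is at least $\max\{0.6z,\ 1.21z-0.21\}\ge z(\frac37+\kappa(z))$. This concludes the proof.
\end{proof}

\end{document}
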